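\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Sol}{\mathrm{Sol}_\infty}
\newcommand{\cZ}{\mathcal Z}

\title{Coherence for the Yang--Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a coherence theorem, in all dimensions, for nondegenerate solutions of the set-theoretic Yang--Baxter equation. We define an `$\infty$-solution' to be a space with a Yang--Baxter map satisfying the equation up to coherent homotopy, with one law for the cube of each dimension. We show that every $\infty$-solution arises from conjugation in an $\infty$-group equipped with an exact factorization. We deduce that free $\infty$-solutions are discrete, and that $\infty$-solutions have the same homotopy theory as strict solutions in simplicial sets. The same holds for racks.

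In particular, the Zamolodchikov tetrahedron equation is the only coherence law needed for a nondegenerate Yang--Baxter functor on a category. We also solve Crans's problem of finding the coherence laws for $2$-racks and $2$-quandles: a $2$-rack needs one, and a $2$-quandle needs three.
\end{abstract}

\section{Introduction}

When an equation is categorified it becomes an isomorphism, and this isomorphism needs equations of its own. A coherence theorem tells us that we have found all of them. For the associative law, Mac Lane \cite{M} showed that the pentagon is enough, and Stasheff's associahedra \cite{St} play the same role in all higher dimensions. The goal of this paper is to prove the corresponding theorems for the Yang--Baxter equation.

The question comes from Crans's thesis on Lie $2$-algebras \cite{C}. She showed that the coherence laws for the Jacobi identity and for self-distributivity are both instances of the Zamolodchikov tetrahedron equation, and she suggested that the connection between Lie theory and braids persists in every dimension. Her program had two parts. The first, differentiating a Lie $2$-group, has since been carried out by other means; see \cite{Se}. The second was to categorify racks and quandles, and here she met an obstacle. Once inverse operations are present, the tetrahedron equation has up to $64$ versions, and further laws relate it to the inverses. She left open which of these are independent, and did not complete the definition of a $2$-quandle. More recently, Xu and Sheng \cite{XS} recorded the same difficulty and worked with a stricter notion.

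For diagrams that can be drawn as braids, coherence is classical \cite{Del,KV,MS}. But a set-theoretic solution allows much more. Its colors can be copied and discarded, and its crossings can be read sideways, so that one color may enter a calculation at many unrelated places. Nothing about braids prevents this from creating new coherence laws. We show that it creates none:
\begin{itemize}
\item Every homotopy coherent nondegenerate solution is equivalent to a strict solution in simplicial sets, and this is part of an equivalence of $\infty$-categories (Theorem \ref{main}). The same is true for racks (Theorem \ref{inftyrack}).
\item Every nondegenerate solution on a category that satisfies one tetrahedron equation is equivalent to a strict one (Theorem \ref{strict2}).
\item For $2$-racks, Crans's distributor identity implies every other law. For $2$-quandles, exactly two more laws are needed (Theorem \ref{quandle} and Example \ref{indep}).
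\end{itemize}
The key step is a structure theorem, Theorem \ref{structure}. It trades the infinite tower of coherence laws for a small diagram of spaces that is subject to no coherence laws at all.

The closest earlier coherence theorem is Dehornoy's \cite{Deh}, which describes the relations among uses of the self-distributive law. It concerns shelves, which have a single operation and no inverse. Our cubical language comes from the classifying spaces of Fenn, Rourke and Sanderson \cite{FRS}; see also \cite{CES,LV}. Our structure theorem is a homotopical version of the known constructions of solutions from crossed $G$-sets \cite{FY,J} and from factorized groups and bijective cocycles \cite{ESS,LYZ,So,WX}. Its proof is modelled on the fact that a complete square complex is covered by a product of trees \cite{W}. We also borrow Stallings's fiber products of graphs \cite{Sta} and Badzioch's rigidification theorem \cite{Bad}.

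We begin in Section \ref{defs} with the definitions, and show that the tetrahedron equation is the correct truncation of our homotopical notion. In Section \ref{groups} we relate $\infty$-solutions to groups, and in Section \ref{coherence} we prove the coherence theorems. Section \ref{racks} treats $2$-racks and $2$-quandles, and ends with what remains to be done.

\medskip
\noindent{\bf Note:} We compose morphisms from right to left. A `space' is an object of the $\infty$-category of spaces, so limits and colimits of spaces are homotopy limits and colimits. A space is `discrete' if its components are contractible. We regard groupoids as spaces.

\section{Higher Solutions of the Yang--Baxter Equation}\label{defs}

\subsection{Definitions}

Given $B\maps Q^2\to Q^2$, we write $B(x,y)=(\lambda(x,y),\rho(x,y))$, and we let $B_i$ denote $B$ acting on factors $i$ and $i+1$ of $Q^n$. The two {\bf sideways maps} of $B$ are
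\[ (x,y)\mapsto (x,\lambda(x,y)),\qquad (x,y)\mapsto(\rho(x,y),y). \]

\begin{defn}
A {\bf solution} is a set $Q$ with a map $B\maps Q^2\to Q^2$ such that $B$ and its sideways maps are bijections, and $B_1B_2B_1=B_2B_1B_2$.
\end{defn}

These are also called biracks, or bijective nondegenerate solutions. If we include the three inverse maps among the operations, they are defined by equations. So there are free solutions, and there are solutions in any category with finite products.

\begin{defn}
A {\bf 2-solution} consists of:
\begin{itemize}
\item a category $Q$,
\end{itemize}
equipped with:
\begin{itemize}
\item an equivalence $B\maps Q^2\to Q^2$ whose sideways maps are equivalences,
\item a natural isomorphism $Y\maps B_1B_2B_1\To B_2B_1B_2$,
\end{itemize}
such that:
\begin{itemize}
\item the {\bf Zamolodchikov tetrahedron equation} holds. That is, the octagon of functors $Q^4\to Q^4$ commutes whose vertices are the eight commutation classes of reduced words for the longest element of $S_4$, and whose edges are the instances of $Y$.
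\end{itemize}
It is {\bf strict} if the three equivalences are isomorphisms and $Y$ is the identity.
\end{defn}

A {\bf homomorphism} of $2$-solutions is a functor $F\maps Q\to Q'$ with a natural isomorphism $(F\times F)B\To B'(F\times F)$ that carries $Y$ to $Y'$. It is an {\bf equivalence} if $F$ is.

To go further we use cubes. A crossing is dual to a square, the Yang--Baxter equation to a $3$-cube, and the tetrahedron equation to a $4$-cube. Let $\square$ be the category whose objects are the natural numbers, in which a morphism $k\to n$ is a word of length $n$ in the letters $0,1,*$ with exactly $k$ stars. Composition is substitution for the stars. A {\bf precubical space} is a functor $K$ from $\square^{\rm op}$ to spaces. Its colimit is its geometric realization $|K|$. We write $\square^n$ for the $n$-cube, the precubical set represented by $n$. The {\bf corner} $W_v\subseteq\square^n$ at a vertex $v$ consists of the $n$ edges at $v$, with their endpoints.

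\begin{defn}
A precubical space $K$ is {\bf Segal} if the restriction map
\[ K_n\to \Map(W_v,K)\simeq K_1\times_{K_0}\cdots\times_{K_0}K_1 \]
is an equivalence for every $n\ge2$ and every vertex $v$. An {\bf $\infty$-solution} is a Segal precubical space with $K_0$ contractible. Its {\bf underlying space} is $K_1$. We write $\Sol$ for the $\infty$-category of $\infty$-solutions.
\end{defn}

\subsection{Relation to the Tetrahedron Equation}

We label the vertices of $\square^n$ by subsets $I\subseteq\{1,\dots,n\}$, and write $(I,i)$ for the edge from $I$ to $I\cup i$. The {\bf standard path} goes from the bottom vertex to the top vertex using the directions in increasing order.

\begin{lem}\label{moves}
Let $K$ be a precubical space with $K_0$ contractible that satisfies the Segal conditions for $n=2$. Then the maps $K_n\to K_1^n$ given by restriction to the corners and to the standard path all agree up to self-equivalences of $K_1^n$.
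\end{lem}

\begin{proof}
Consider sets of $n$ edges, one in each direction. If two of these edges form a corner of a square, we may replace them by another corner of that square. This changes the restriction map by a self-equivalence. Making this move for each pair of directions containing $i$ slides a corner of the cube along its $i$th edge. So all corners are related by moves.

Suppose that the first $k$ edges of the standard path have been moved so that they meet at $\{1,\dots,k\}$. Together with the next edge they form a corner of a $(k+1)$-cube, which we slide to $\{1,\dots,k+1\}$. By induction, the standard path is related to the top corner.
\end{proof}

Let $Q$ be a $2$-solution. A {\bf coloring} of a subcomplex $A\subseteq\square^n$ assigns an object $c(I,i)$ to each edge, and an isomorphism
\[ B\big(c(I,i),c(I\cup i,j)\big)\to\big(c(I,j),c(I\cup j,i)\big),\qquad i<j, \]
to each square. We impose one condition for each $3$-face. Let $x$ and $y$ be the colors of the paths across this face that use its directions in increasing and decreasing order. Its six squares give isomorphisms $B_1B_2B_1x\to y$ and $B_2B_1B_2x\to y$, and these must differ by $Y_x$.

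Colorings form a groupoid $\Col(A)$, whose morphisms are compatible families of isomorphisms between the colors of edges. We can transport a coloring along any such family. Hence a restriction functor is an equivalence exactly when every coloring has an extension, unique up to unique isomorphism. The {\bf nerve} of $Q$ is given by $(NQ)_n=\Col(\square^n)$.

\begin{prop}\label{nerve}
The nerve of a $2$-solution is an $\infty$-solution.
\end{prop}

\begin{proof}
We may discard the noninvertible morphisms of $Q$. The standard path identifies $\Col(\square^2)$ with $Q^2$. The four corner maps are then the identity, $B$ and the sideways maps, up to the order of the factors. So Lemma \ref{moves} applies, and it suffices to treat the bottom corner.

Let $A_k\subseteq\square^k$ be the union of the faces that miss the top vertex. We prove by induction on $k\ge2$ that
\begin{equation}\tag{$*_k$}
\Col(\square^k)\to\Col(A_k)\ \text{ is an equivalence.}
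\end{equation}
This is enough. Indeed, we can build a cube from its bottom corner by adding the vertices $I$ in order of size, and each step glues on a copy of $\square^{|I|}$ along $A_{|I|}$. The same remark shows that the cases below $k$ imply $\Col(A_k)\simeq Q^k$. Given those cases, Lemma \ref{moves} therefore identifies the map in $(*_k)$, up to equivalence, with restriction to the standard path.

We have already checked $(*_2)$. For $(*_3)$, a coloring of the standard path extends uniquely over the three squares on either side of the Yang--Baxter equation. We must then identify the two resulting colorings of the final path, and the condition on the $3$-face allows exactly one identification.

Now let $k\ge4$, and fix a coloring of $A_k$. Fill in each square at the top vertex using $(*_2)$. The square in directions $i,j$ proposes a color $c_{ij}$ for the top edge in direction $i$. By $(*_3)$, the $3$-face in directions $i,j,l$ prescribes an isomorphism $c_{ij}\to c_{il}$. An extension to $\square^k$ consists of objects $c_i$ with isomorphisms $c_{ij}\to c_i$ that commute with the prescribed ones. It is unique if it exists, and it exists exactly when all the triangles $c_{ij},c_{il},c_{im}$ commute. Each triangle lies in a $4$-face. So it only remains to show that every coloring $x\in Q^4$ of the standard path extends to $\square^4$.

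For $w\in S_4$, the commutation classes of reduced words for $w$ form a graph whose edges are braid moves. This graph is a path unless $w$ is the longest element, when it is the octagon. By the tetrahedron equation, all reduced words for $w$ thus give canonically isomorphic functors $B_w$. These isomorphisms are compatible with concatenation of words when lengths add.

Monotone paths across $\square^4$ correspond to elements $w\in S_4$. Color the path $w$ by $B_wx$. The paths through the bottom and top of a given $d$-face form a coset $w(S_a\times S_d\times S_b)$, where we take $w$ of minimal length. The group $S_a\times S_b$ does not touch the middle $d$ colors. For $d=1$, this canonically identifies the colors given to an edge by different paths. For $d=2$, the canonical isomorphism $B_{a+1}B_wx\to B_{ws_{a+1}}x$ gives the isomorphism for the square. Any other path along the same side of the square gives the same isomorphism, because $S_a\times S_b$ commutes with $s_{a+1}$. For $d=3$, the two composites across the face are the canonical isomorphisms for two words that differ by one braid move, so they differ by $Y$.
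\end{proof}

\begin{cor}\label{discrete}
The nerve identifies solutions with those $\infty$-solutions whose underlying space is discrete.
\end{cor}

\begin{proof}
If $K_1$ is discrete, so is every $K_n$. The two paths across a square define a bijection $B$ of $K_1^2$, whose sideways maps are bijections. By Lemma \ref{moves}, every triple is the standard path of a $3$-cube, so the Yang--Baxter equation holds. The map $K\to N(K_1)$ that reads off the edges is an isomorphism, by the Segal conditions. Finally, a function extends to a map of nerves exactly when it preserves $B$, and the extension is unique.
\end{proof}

\section{Relation to Groups}\label{groups}

\subsection{Crossed Diagrams}

We write the circle as the union of an upper arc $U$ and a lower arc $L$, with $U\cap L=\{0,1\}$.

\begin{defn}
A {\bf crossed diagram} $Z$ consists of:
\begin{itemize}
\item spaces $T$, $E$, $V^+$ and $V^-$,
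\end{itemize}
equipped with:
\begin{itemize}
\item a map $\mu\maps E\times S^1\to T$,
\item maps $V^+\to T\leftarrow V^-$.
\end{itemize}
It is {\bf exact} if $V^+\times_TV^-$ is contractible. We regard $E$ as a space over $T$ using $\mu(-,0)$.
\end{defn}

Crossed diagrams form an $\infty$-category $\cZ$. Since $-\times S^1$ preserves colimits, colimits in $\cZ$ are computed separately on the four spaces.

To see the groups here, let $T$ be the classifying space of a group $G$. The fiber of $E\to T$ is a $G$-space, and $\mu$ is an equivariant map from this fiber to $G$, on which $G$ acts by conjugation. If $V^\pm$ are the classifying spaces of subgroups $H^\pm$, exactness says that multiplication $H^+\times H^-\to G$ is a bijection.

Each cube has a crossed diagram $C_n$, given by
\[ T_n=\bigcup_{i=0}^nU^i\times L^{n-i}\subseteq(S^1)^n,\qquad
E_n=\coprod_{i=1}^nU^{i-1}\times L^{n-i},\qquad V_n^+=U^n,\qquad V_n^-=L^n. \]
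On the $i$th component of $E_n$, the map $\mu$ inserts the point of $S^1$ as the $i$th coordinate. One may picture $n$ sheets crossing at different heights: $E_n$ stands for the sheets, $T_n$ for their complement, and $V_n^\pm$ for the regions above and below them all.

Inserting coordinates $0$ and $1$ makes $C$ a functor $\square\to\cZ$. It extends to a colimit-preserving functor $\Phi$ from precubical spaces to $\cZ$, with right adjoint
\[ (\Psi Z)_n=\Map_{\cZ}(C_n,Z). \]
A cell of $T_n$ is a face of $\square^n$ whose directions have been divided into an initial segment of length $p$ and a final segment of length $q$. Similarly, a cell of $E_n$ is a face with one marked direction, which has $p$ directions before it and $q$ after it. So the four spaces of $\Phi K$ are
\begin{equation}\label{phi}
T=|K_{\bullet+\bullet}|,\qquad E=|K_{\bullet+1+\bullet}|,\qquad V^+=|K_{\bullet+0}|,\qquad V^-=|K_{0+\bullet}|.
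\end{equation}
Indeed, both sides preserve colimits in $K$, and they agree naturally on cubes. The map $E\to T$ is induced by the face at which the marked coordinate is $0$.

\begin{lem}\label{psi}
For every crossed diagram $Z$, the precubical space $\Psi Z$ is Segal, and
\[ (\Psi Z)_0\simeq V^+\times_TV^-,\qquad (\Psi Z)_1\simeq(\Psi Z)_0\times_TE. \]
In particular, $\Psi Z$ is an $\infty$-solution if and only if $Z$ is exact.
\end{lem}

\begin{proof}
We have $(T_0,E_0,V_0^+,V_0^-)=(*,\emptyset,*,*)$ and $(T_1,E_1,V_1^+,V_1^-)=(S^1,*,U,L)$. The formulas follow on contracting $U$ and $L$ to $0$.

For the Segal conditions we must show that $\Phi W_v\to C_n$ is an equivalence. On $V^\pm$ it is a map of contractible spaces. On $E$ it picks out one point in each of the $n$ contractible components. On $T$ it is the inclusion of the wedge of the $n$ coordinate circles through $v$. Now
\[ T_n=(U\times T_{n-1})\cup(S^1\times L^{n-1}), \]
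and these two subcomplexes meet in the contractible subcomplex $U\times L^{n-1}$. The first circle includes into the second subcomplex by an equivalence. By induction, the wedge of the other circles includes into the first subcomplex by an equivalence. The claim follows by gluing.
\end{proof}

\subsection{The Structure Theorem}

A natural transformation is {\bf cartesian} if all its naturality squares are pullbacks. We use the following fact, known as {\bf descent} \cite[Thm.~6.1.3.9]{HTT}: if $X\to X'$ is a cartesian transformation between diagrams of spaces, then for each index $i$,
\[ X_i\simeq X'_i\times_{\operatorname{colim}X'}\operatorname{colim}X. \]

\begin{thm}\label{structure}
If $K$ is Segal, the unit $K\to\Psi\Phi K$ is an equivalence. Thus the $\infty$-solutions are precisely the precubical spaces $\Psi Z$ with $Z$ an exact crossed diagram.
\end{thm}

\begin{proof}
Both sides are Segal, so it suffices to check degrees $0$ and $1$.

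Suppose that two faces $A,A'$ of $\square^n$ meet, and that between them they use all $n$ directions. The Segal conditions at a common vertex give
\begin{equation}\label{faces}
K_n\simeq\Map(A,K)\times_{\Map(A\cap A',K)}\Map(A',K).
\end{equation}
Put $M_p=|K_{p+\bullet}|$, so that $M_0=V^-$ and $|M|=T$ by (\ref{phi}). For each morphism $p'\to p$ in $\square$, the transformation $K_{p+\bullet}\to K_{p'+\bullet}$ is cartesian, by (\ref{faces}). Descent gives
\[ K_{p+0}\simeq K_{p'+0}\times_{M_{p'}}M_p. \]
This says that the transformation $K_{\bullet+0}\to M$ is itself cartesian. A second use of descent gives
\[ K_0\simeq M_0\times_{|M|}|K_{\bullet+0}|=V^-\times_TV^+, \]
which is the claim in degree $0$.

The transformation $K_{\bullet+1+\bullet}\to K_{\bullet+\bullet}$ is also cartesian, by (\ref{faces}). Descent gives $K_1\simeq K_0\times_TE$. By Lemma \ref{psi}, this is the claim in degree $1$.
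\end{proof}

\section{The Coherence Theorems}\label{coherence}

\subsection{$\infty$-Solutions}

We now show that any family of colors in an $\infty$-solution comes from an ordinary solution. The idea is to build an exact crossed diagram out of graphs.

\begin{prop}\label{lift}
Let $K$ be an $\infty$-solution, $S$ a set, and $S\to K_1$ a map. Then there are a solution $X$ and a map $NX\to K$ such that $S\to K_1$ factors through $X$ up to homotopy.
\end{prop}

\begin{proof}
By Theorem \ref{structure} we may take $K=\Psi Z$ with $Z$ exact. Choose a point of $(\Psi Z)_0$; it gives compatible basepoints for $V^+$, $V^-$ and $T$. By Lemma \ref{psi}, each $s\in S$ gives a point of $E$ over the basepoint, and hence a based loop in $T$. We obtain a map $Z^0\to Z$. Here $E^0=S$, the space $T^0$ is a wedge of circles indexed by $S$, the map $\mu$ is the evident one, and $V^{0,\pm}$ are contractible. The map $S\to K_1$ lifts to $(\Psi Z^0)_1$.

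Represent $V^{0,\pm}$ by the universal cover of $T^0$. We construct crossed diagrams $Z^0\subseteq Z^1\subseteq\cdots$ over $Z$, all with $E=S$, such that:
\begin{itemize}
\item $T^k$ is a graph and $V^{k,\pm}\to T^k$ are covering maps,
\item the fiber product $P^k=V^{k,+}\times_{T^k}V^{k,-}$ is a forest,
\item $P^k$ lies in a single component of $P^{k+1}$.
\end{itemize}
Because the maps are coverings, the ordinary fiber product is also the homotopy fiber product. The first two properties hold for $k=0$.

Given $Z^k$, choose one vertex $p$ in each component of $P^k$. To each of the graphs $T^k$, $V^{k,+}$ and $V^{k,-}$, add one new vertex, and for each $p$ add an edge joining the new vertex to the image of $p$. In $\cZ$ this is the pushout of
\[ C_0\longleftarrow\coprod_pC_0\longrightarrow Z^k. \]
The map to $Z$ extends over this pushout, because $\Map_{\cZ}(C_0,Z)$ is contractible.

Let $T^{k+1}$ be the enlargement of $T^k$. The other two enlarged graphs immerse into $T^{k+1}$. Their ordinary fiber product is $P^k$ together with a new vertex joined once to each component, so it is a tree. Complete both immersions to covering maps by attaching hanging trees, which does not change their homotopy types. This defines $Z^{k+1}$.

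An embedded cycle in $P^{k+1}$ would project to closed paths without backtracking in $V^{k+1,\pm}$. Such paths avoid the hanging trees, so the cycle would lie in the tree just described. Thus $P^{k+1}$ is a forest, and the induction is complete.

Let $Z'$ be the union of the $Z^k$. Its fiber product $\bigcup P^k$ is a connected forest, so $Z'$ is exact. By Lemma \ref{psi}, $\Psi Z'$ is an $\infty$-solution whose underlying space is the fiber of a map from the set $S$ to a graph. This fiber is discrete. By Corollary \ref{discrete}, $\Psi Z'$ is the nerve of a solution, and $\Psi Z'\to\Psi Z$ is the required map.
\end{proof}

A {\bf simplicial solution} is a solution in the category of simplicial sets. A map of these is a weak equivalence if the underlying map of simplicial sets is one.

\begin{thm}\label{main}
The free $\infty$-solution on a set $S$ is the nerve of the free solution on $S$. The $\infty$-category $\Sol$ is equivalent to the localization of the category of simplicial solutions at the weak equivalences, compatibly with underlying spaces.
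\end{thm}

\begin{proof}
The $\infty$-solutions are the precubical spaces that are local for a set of maps, so $\Sol$ is presentable. The defining conditions involve only finite products. So limits and sifted colimits in $\Sol$ are computed degreewise. The functor $K\mapsto K_1$ therefore preserves them, and it has a left adjoint $\mathbb F$. It detects equivalences, by the Segal conditions.

Apply Proposition \ref{lift} to the unit $S\to(\mathbb FS)_1$. The lift $S\to X$ extends to a map $\mathbb FS\to NX$. The composite
\[ \mathbb FS\to NX\to\mathbb FS \]
agrees with the identity on $S$, so it is homotopic to the identity. Hence $(\mathbb FS)_1$ is a retract of a set, and is discrete. By Corollary \ref{discrete} and the universal property, $\mathbb FS$ is the nerve of the free solution on $S$.

It follows that the ordinary category $\mathcal A$ of finitely generated free solutions embeds fully faithfully in $\Sol$. Its objects corepresent the functors $K\mapsto K_1^n$, which preserve sifted colimits. They also generate $\Sol$ under sifted colimits: by the monadicity theorem \cite[Thm.~4.7.3.5]{HA}, every object is the realization of a simplicial diagram of free ones. These three properties identify $\Sol$ with the $\infty$-category of product-preserving functors from $\mathcal A^{\rm op}$ to spaces \cite[Prop.~5.5.8.22]{HTT}. For any ordinary algebraic theory, that $\infty$-category is the localization of the category of strict simplicial algebras; see \cite{Bad} or \cite[Cor.~5.5.9.3]{HTT}.
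\end{proof}

The theorem can be internalized. This covers, for example, smooth stacks and cocommutative coalgebras, which are the settings relevant to Lie theory.

\begin{cor}
Let $\mathcal C$ be an $\infty$-category with finite products. Then $\infty$-solutions in $\mathcal C$ are the same as product-preserving functors $\mathcal A^{\rm op}\to\mathcal C$.
\end{cor}

\begin{proof}
By the Yoneda lemma and Theorem \ref{main}, both are the same as functors $\mathcal C^{\rm op}\to\Sol$ whose underlying presheaf of spaces is representable.
\end{proof}

\subsection{2-Solutions}

\begin{thm}\label{strict2}
Every $2$-solution is equivalent to a strict one.
\end{thm}

\begin{proof}
Let $Q$ be a $2$-solution. Apply Propositions \ref{nerve} and \ref{lift}, with $S$ the set of objects of $Q$. We get a solution $X$ and a map $NX\to NQ$, that is, a pseudonatural transformation of precubical groupoids. In degree $1$ it gives an essentially surjective functor $f\maps X\to Q$. In degree $2$ it gives isomorphisms
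\[ \varphi_{a,b}\maps (f\times f)B(a,b)\to B(fa,fb). \]
In degree $3$ it shows that $\varphi$ carries the identity to $Y$.

Let $R$ be the category with set of objects $X$ and with $\hom_R(a,b)=\hom_Q(fa,fb)$. Define $B$ on objects as in $X$, and on morphisms by conjugating the functor $B$ of $Q$ by $\varphi$. The Yang--Baxter equation holds on objects, and it holds on morphisms because $Y$ is natural. The functor $B$ and its sideways maps are equivalences that are bijective on objects, so they are isomorphisms. Thus $R$ is strict, and $(f,\varphi)\maps R\to Q$ is an equivalence.
\end{proof}

Choose adjoint inverses for $B$ and its sideways maps. Then every formal diagram built from $Y$ and the units and counits of these adjunctions commutes, even if variables are repeated or dropped. For adjoint inverses are unique up to unique isomorphism, so we can transport the diagram to a strict $2$-solution, where all its arrows are identities. In particular, all versions of the tetrahedron equation follow from one.

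\subsection{$\infty$-Racks}

A rack is the same as a solution of the form $B(x,y)=(x\rhd y,x)$. In its nerve, the color of an edge does not depend on the coordinates that come after the direction of that edge. Accordingly, let $\mathcal R$ be the quotient of $\square$ that identifies two words if they differ only after their last star, and identifies all words of a given length that have no stars.

\begin{defn}
An {\bf $\infty$-rack} is a functor from $\mathcal R^{\rm op}$ to spaces whose restriction to $\square^{\rm op}$ is an $\infty$-solution.
\end{defn}

By Corollary \ref{discrete}, the discrete $\infty$-racks are the nerves of racks.

\begin{thm}\label{inftyrack}
The free $\infty$-rack on a set is the nerve of the free rack. The $\infty$-category of $\infty$-racks is the localization of the category of simplicial racks at the weak equivalences.
\end{thm}

\begin{proof}
We repeat the argument using diagrams $E\times S^1\to T\leftarrow V$. To $n\in\mathcal R$ we assign the following diagram. The space $T_n$ is the quotient of $[0,1]^n$ that identifies two points if they agree up to some position and have only $0$'s and $1$'s afterwards. The space $V_n$ is the common image of the vertices. Finally, $E_n=\coprod_{i=1}^n[0,1]^{i-1}$, with $\mu(t,s)=(t,s,0,\dots,0)$ for $s\in[0,1]/\{0,1\}$.

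We obtain an adjunction $\Phi\dashv\Psi$ with $(\Psi Z)_0=V$ and $(\Psi Z)_1=V\times_TE$. The space $T_n$ is obtained from $T_{n-1}$ by attaching $[0,1]^{n-1}\times S^1$ along $[0,1]^{n-1}\times0$. By induction, the $n$ edges at any corner give an equivalence from a wedge of circles to $T_n$. So $\Psi Z$ is Segal, as in Lemma \ref{psi}.

Comparing cells shows that $\Phi K$ has $T=|K|$, $E=|K_{\bullet+1}|$ and $V=K_0$, where we take realizations over $\square$. If $K$ is Segal, then $K_{\bullet+1}\to K_\bullet$ is cartesian. So $K\simeq\Psi\Phi K$ by descent.

Now let $K$ be an $\infty$-rack. A map $S\to K_1$ gives a map $Z^0\to\Phi K$, where $E^0=S$, the space $T^0$ is a wedge of circles, and $V^0$ is a point. The $\infty$-rack $\Psi Z^0$ is already discrete. This is the analog of Proposition \ref{lift}, and the proof of Theorem \ref{main} now applies unchanged.
\end{proof}

\section{2-Racks, 2-Quandles and Braids}\label{racks}

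We conclude by stating the coherence laws that Crans asked for. In this dimension the argument can be carried out by hand, and we can include idempotence.

\begin{defn}
A {\bf 2-rack} consists of:
\begin{itemize}
\item a category $Q$,
\end{itemize}
equipped with:
\begin{itemize}
\item a functor $\rhd\maps Q^2\to Q$ such that $(x,y)\mapsto(x,x\rhd y)$ is an equivalence,
\item a natural isomorphism, the {\bf distributor}, $D_{x,y,z}\maps x\rhd(y\rhd z)\to(x\rhd y)\rhd(x\rhd z)$,
\end{itemize}
satisfying the {\bf distributor identity}:
\begin{multline}\label{dist}
(D_{w,x,y}\rhd D_{w,x,z})\circ D_{w,\,x\rhd y,\,x\rhd z}\circ(w\rhd D_{x,y,z})\\
=D_{w\rhd x,\,w\rhd y,\,w\rhd z}\circ\big((w\rhd x)\rhd D_{w,y,z}\big)\circ D_{w,\,x,\,y\rhd z}.
\end{multline}
A {\bf 2-quandle} is a $2$-rack equipped with a natural isomorphism, the {\bf idempotor}, $\iota_x\maps x\rhd x\to x$, satisfying:
\begin{align}
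\iota_{y\rhd x}\circ D_{y,x,x}&=y\rhd\iota_x,\label{q1}\\
\big(\iota_x\rhd(x\rhd y)\big)\circ D_{x,x,y}&=1_{x\rhd(x\rhd y)}.\label{q2}
\end{align}
Either is {\bf strict} if the equivalence is an isomorphism and the natural isomorphisms are identities.
\end{defn}

Thus a $2$-rack is just a $2$-shelf in the sense of \cite{C} that has an extra property. Strict $2$-racks are racks in the category of categories, as in \cite{CW}.

A {\bf homomorphism} of $2$-racks is a functor $F$ with a natural isomorphism $F_{x,y}\maps F(x\rhd y)\to Fx\rhd Fy$ such that
\begin{equation}\label{hom}
(F_{x,y}\rhd F_{x,z})\circ F_{x\rhd y,\,x\rhd z}\circ F(D_{x,y,z})=D_{Fx,Fy,Fz}\circ(Fx\rhd F_{y,z})\circ F_{x,\,y\rhd z}.
\end{equation}
For $2$-quandles we also require $F(\iota_x)=\iota_{Fx}\circ F_{x,x}$. A {\bf 2-homomorphism} is a natural isomorphism $\theta\maps F\To F'$ with $F'_{x,y}\circ\theta_{x\rhd y}=(\theta_x\rhd\theta_y)\circ F_{x,y}$.

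\begin{thm}\label{quandle}
Every $2$-rack is equivalent to a strict $2$-rack, and every $2$-quandle is equivalent to a strict $2$-quandle.
\end{thm}

\begin{proof}
Let $Q$ be a $2$-rack. Equation (\ref{dist}) says that $\ell_w=w\rhd-$, equipped with $D_{w,-,-}$, is a homomorphism. It is an equivalence by hypothesis. Equation (\ref{hom}) says that $F_{x,-}\maps F\ell_x\To\ell_{Fx}F$ is a $2$-homomorphism.

Let $S$ be the set of objects of $Q$, and let $G$ be the free group on $S$. The classifying space of $G$ is a wedge of circles. So there is a monoidal functor $g\mapsto\alpha_g$ from $G$ to the $2$-group of self-equivalences of the $2$-rack $Q$, with $\alpha_s=\ell_s$. We suppress its coherence isomorphisms $\alpha_h\alpha_g\cong\alpha_{hg}$.

The free rack on $S$ is $X=G\times S$, with
\[ h(g,s)=(hg,s),\qquad\partial(g,s)=gsg^{-1},\qquad a\rhd b=(\partial a)b. \]
Put $f(g,s)=\alpha_g(s)$. Since $\alpha_g$ is an equivalence, for $a=(g,s)$ there is a unique $2$-homomorphism $\theta_a\maps\alpha_{\partial a}\To\ell_{fa}$ with
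\[ (\theta_a)_{\alpha_gz}=(\alpha_g)_{s,z}\maps\alpha_g(s\rhd z)\to\alpha_gs\rhd\alpha_gz. \]
The rule for composing homomorphisms gives
\begin{equation}\label{equiv}
(\theta_{ha})_{\alpha_hz}=(\alpha_h)_{fa,z}\circ\alpha_h\big((\theta_a)_z\big).
\end{equation}
Define $f_{a,b}=(\theta_a)_{fb}\maps f(a\rhd b)\to fa\rhd fb$. Writing $h=\partial a$, we have
\begin{align*}
D_{fa,fb,fc}\circ(fa\rhd f_{b,c})\circ f_{a,\,b\rhd c}
&=D_{fa,fb,fc}\circ(\theta_a)_{fb\rhd fc}\circ\alpha_h(f_{b,c})\\
&=(f_{a,b}\rhd f_{a,c})\circ(\alpha_h)_{fb,fc}\circ\alpha_h(f_{b,c})\\
&=(f_{a,b}\rhd f_{a,c})\circ f_{a\rhd b,\,a\rhd c}.
\end{align*}
The first step uses the naturality of $\theta_a$, the second that $\theta_a$ is a $2$-homomorphism, and the third uses (\ref{equiv}). So $f\maps X\to Q$ is an essentially surjective homomorphism.

Now suppose that $Q$ is a $2$-quandle. Equation (\ref{q1}) says that each $\ell_y$ preserves $\iota$, so each $\alpha_g$ does too. The free quandle is the quotient of $X$ by the free action of $\mathbb Z$ generated by $(g,s)\mapsto(gs,s)$. Since this action is free, the isomorphisms
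\[ \alpha_g(\iota_s)\maps f(gs,s)\to f(g,s) \]
consistently identify the values of $f$ along each orbit. They are $G$-equivariant.

We have $\theta_{(1,s)}=1$, while $\theta_{(s,s)}$ is given by $D_{s,s,-}$. So (\ref{q2}) says that our identification carries $\theta_{(s,s)}$ to $\theta_{(1,s)}$. By (\ref{equiv}) and naturality, it carries $\theta_{(gs,s)}$ to $\theta_{(g,s)}$ for all $g$. Hence $f$ descends to the free quandle. The equation $\iota_{fa}\circ f_{a,a}=1$ holds for $a=(1,s)$ by construction. It holds for all $a$ by (\ref{equiv}), because $\alpha_g$ preserves $\iota$. So we obtain a homomorphism of $2$-quandles.

In either case, define $R$ as in Theorem \ref{strict2}. Its objects form the free rack or free quandle, its morphisms are $\hom_R(a,b)=\hom_Q(fa,fb)$, and $\rhd$ is defined on morphisms by conjugating with the $f_{a,b}$. Self-distributivity and idempotence hold on morphisms, because $f$ is a homomorphism and $D$ and $\iota$ are natural. The equivalence $(a,b)\mapsto(a,a\rhd b)$ is bijective on objects. So $R$ is strict, and $R\to Q$ is an equivalence.
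\end{proof}

Crans's right conjugation $\lhd$ and her two inverse isomorphisms are obtained by choosing an adjoint inverse to $(x,y)\mapsto(x,x\rhd y)$. Her right distributor is then built from these and $D$. As after Theorem \ref{strict2}, every formal diagram in these isomorphisms commutes. This includes all the versions of the tetrahedron equation, and all the further laws she anticipated for $2$-racks. On the other hand, none of our three laws can be omitted:

\begin{example}\label{indep}\rm
Let $X$ be a quandle. Let $Q$ have set of objects $X$, with automorphism group $\mathbb Z$ at each object and no other morphisms. On morphisms put $m\rhd n=n$. Take $\iota=0$, and let $D$ be any function $X^3\to\mathbb Z$. Then (\ref{dist}) is the cocycle condition
\[ D_{w,x,z}+D_{w,\,x\rhd y,\,x\rhd z}+D_{x,y,z}=D_{w\rhd x,\,w\rhd y,\,w\rhd z}+D_{w,y,z}+D_{w,\,x,\,y\rhd z}, \]
while (\ref{q1}) and (\ref{q2}) say that $D_{y,x,x}=0$ and $D_{x,x,y}=0$. So these $2$-quandles correspond exactly to quandle $3$-cocycles.

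If $X$ is the free quandle on $w,x,y,z$, the characteristic function of $(x,y,z)$ violates only (\ref{dist}). If $X=\{x,y\}$ is a trivial quandle, the characteristic function of $(y,x,x)$ violates only (\ref{q1}), and that of $(x,x,y)$ violates only (\ref{q2}).
\end{example}

We also obtain the categorified braid actions that Crans hoped for.

\begin{cor}
If $Q$ is a $2$-rack, the framed braid group on $n$ strands acts coherently on the category $Q^n$. If $Q$ is a $2$-quandle, this action factors through the braid group.
\end{cor}

\begin{proof}
A rack in a category with finite products carries such an action, and for a quandle the twists act trivially \cite{C}. Apply this to the strict model of Theorem \ref{quandle}, and transport the action along the equivalence.
\end{proof}

Two questions remain. First, our proof of Theorem \ref{structure} uses the Segal condition at every vertex, so it says nothing about degenerate solutions. Second, we have treated idempotence only for categories. In higher dimensions one would like an indexing category that does for quandles what $\mathcal R$ does for racks.

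\end{document}
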